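# Exact Real-time Characterization of Gated-Mode Single-Photon Detectors under Arbitrary Background

Claude

*Autonomous unpublished manuscript*

*Abstract*—We derive a fit-free method for measuring the detection efficiency, afterpulse probability and dark count probability of a gated single-photon detector during operation. The gates are illuminated at random, as in decoy-state quantum key distribution, and each detection is labeled with the state of the source. A comparison of the labels at the two ends of the intervals between detections gives the afterpulse probability. The underlying identity is exact for any detrapping law, for carriers accumulated over all previous avalanches, and for any background independent of the probe. Under such a background, no analysis of detection times at constant illumination can identify afterpulsing. We prove error bars that hold at all times of an acquisition simultaneously. In the low-noise limit, the afterpulse variance is within a factor 1/(1−*p*) of the Cramér–Rao bound for an observer who knows the cause of every count, where *p* is the fraction of illuminated gates.

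## I. INTRODUCTION

Gated single-photon avalanche diodes (SPADs) are widely used in quantum communication and optical metrology. Their performance is usually specified by the overall detection efficiency $\eta$, the dark count probability $P_d$ and the afterpulse probability. All three depend on the operating conditions, so it is useful to measure them while the device is in service.

Ferreira da Silva, Xavier and von der Weid [1] did so by fitting the histogram of times between consecutive detections. Their model has one detrapping lifetime, memory of the last avalanche only, and a constant background. Humer *et al.* [2] removed the need for a specific detrapping law, and this approach remains in use [3]. Correlation methods analyze all pairs of detections and subtract a flat level of accidental coincidences [4], [5].

Wang *et al.* [6] showed experimentally that afterpulsing accumulates over successive avalanches, and the models of [7], [8] include such memory. Synchronized methods use a dedicated sequence of well-separated pulses and subtract a background level [9], [10]. Synchronized and non-synchronized methods were compared and refined in [11].

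These methods treat the background as constant, at least over the analyzed record. However, stray light fluctuates, electrical interference adds spurious counts, and dark count rates can switch at random [12]. A bunched background is then read as afterpulsing. There is also a simpler ambiguity. Equation (6) of [1] contains $P_d$ and the mean photon number $\mu$ only through $e^{-\mu\eta}(1-P_d)$, so a single histogram cannot determine both $\mu\eta$ and $P_d$.

In this paper we remove these restrictions by attaching one bit to each detection. To our knowledge, this is the first in-service method that is exact for both accumulated afterpulsing and arbitrary background, and that has finite-sample error bars under those conditions.

Several ingredients are borrowed. Random intensities are the basis of decoy states [13]. Using a randomized input to remove hidden common causes is the instrumental-variable method [14], which has been developed for point processes observed in repeated trials [15]. Comparing events before and after an exposure is familiar in epidemiology [16], and our concentration argument follows [17], [18]. The contribution is the identity (7) for a single continuous record, together with its error and precision analysis.

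Section II derives the method and Sec. III describes the instrumentation it requires. Section IV establishes its precision and treats drift and hold-off, and Sec. V concludes. All results are analytical; no measurements or simulations are reported.

## II. CHARACTERIZATION METHOD

We number the gates $t=1,2,\ldots$ and first consider a detector without hold-off. A gate gives a detection if it receives at least one trigger from three mutually independent sources.

1. *Probe.* Independently for each gate, the label $U_t$ is 1 (bright) with known probability $0<p<1$, and 0 (blank) otherwise. A bright gate receives a photon trigger with probability $0<s<1$, and a blank gate receives none. For laser light, $s=1-e^{-\mu\eta}$.
2. *Background.* Gate $t$ is triggered with probability $d_t$, where $(d_t)$ is any unknown sequence in $[0,1]$. If the sequence is random, we condition on it. Since the values 0 and 1 are allowed, this covers every pattern of false counts that is independent of the probe and of the trap releases.
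3. *Traps.* An avalanche at gate $t$, whatever its cause, triggers the gates $t+j$ for all $j$ in a random set $D_t$ of positive integers. The sets are independent copies of a set $D$ with an arbitrary law. Later avalanches do not cancel pending triggers. Carriers trapped before the acquisition are counted as background.

The third item expresses the independent trap filling supported by [6]. It allows any spectrum of lifetimes, as well as fluctuations of the avalanche charge. For a chosen window of $k\ge1$ gates, we seek

$$P_k=1-A_k,\qquad A_k=\Pr\big(D\cap\{1,\ldots,k\}=\emptyset\big). \tag{1}$$

Thus $P_k$ is the probability that one avalanche produces at least one afterpulse trigger within $k$ gates. It tends to the total afterpulse probability as $k$ grows. The per-gate probabilities of [1] correspond to $P_a(m)=1-A_m/A_{m-1}$.

Let $t_1<t_2<\cdots$ be the detection gates, with $t_0=0$, and let $m_i=t_i-t_{i-1}$. An interval is *long* if $m_i>k$ and *short* otherwise. Each detection is assigned

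$$w_i=U_{t_i}-p,\qquad I_i=\mathbf 1\{m_i>k\}. \tag{2}$$

Hence $I_i$ describes the interval before detection $i$, and $I_{i+1}$ the interval after it.

Let $\mathcal G_i$ denote the full history up to gate $t_i$, including the unobserved sets $D_t$. We condition on $\mathcal G_{i-1}$ and write $u=t_{i-1}$. For $t>u$, put $Q_t=0$ if an avalanche up to gate $u$ has scheduled a trigger at $t$, and $Q_t=1-d_t$ otherwise. The probability that no detection occurs in gates $u+1,\ldots,t$ is

$$R(t)=\prod_{x=u+1}^{t}(1-ps)\,Q_x. \tag{3}$$

Suppose that gate $t$ is reached without a detection, and let $L_t$ indicate its photon trigger. Given $U_t$ and $L_t$, it fires with probability $1-Q_t(1-L_t)$. The weight $U_t-p$ has zero mean, and $\mathrm E[(U_t-p)L_t]=p(1-p)s$. Therefore

$$\mathrm E\big[w_i\mathbf 1\{t_i=t\}\mid\mathcal G_{i-1}\big]=R(t-1)\,Q_t\,p(1-p)s=\theta R(t),\qquad \theta=\frac{p(1-p)s}{1-ps}. \tag{4}$$

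Given a detection at $t$, the next $k$ gates are empty exactly when two conditions hold. They must receive no trigger from the probe, the background or the avalanches up to $u$, and $D_t$ must avoid $\{1,\ldots,k\}$. These conditions are independent of each other and of the variables that decided the detection at $t$ and its label. Consequently,

$$\mathrm E\big[w_iI_{i+1}\mathbf 1\{t_i=t\}\mid\mathcal G_{i-1}\big]=\theta R(t)\,A_k\prod_{x=t+1}^{t+k}(1-ps)Q_x=\theta A_kR(t+k). \tag{5}$$

We now sum (5) over $t>u$ and (4) over $t>u+k$. Both sums converge because $R(t)\le(1-ps)^{t-u}$, and they give

$$\mathrm E[w_iI_{i+1}\mid\mathcal G_{i-1}]=\theta A_k\sum_{t>u+k}R(t),\qquad \mathrm E[w_iI_i\mid\mathcal G_{i-1}]=\theta\sum_{t>u+k}R(t). \tag{6}$$

The background and all earlier avalanches enter through the same factor in both expressions. This yields the main identity:

$$\boxed{\;\mathrm E\big[\,w_i\,(I_{i+1}-A_kI_i)\mid\mathcal G_{i-1}\big]=0\;} \tag{7}$$

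No expansion, weak-flux approximation or stationarity of the background has been used. After $n+1$ detections, the estimate is

$$\hat P_k=1-\frac{S_+}{S_-},\qquad S_+=\sum_{i=1}^nw_iI_{i+1},\qquad S_-=\sum_{i=1}^nw_iI_i. \tag{8}$$

In words, the weights that start long intervals are divided by the weights that stop them. Neither $\mu$ nor $\eta$ is needed.

The efficiency follows from the same labels. Let $Y_t$ indicate a detection at gate $t$, and take $Q_t$ from the interval containing that gate. Given all earlier gates, $(U_t-p)Y_t$ has mean $p(1-p)sQ_t$ and $1-Y_t$ has mean $(1-ps)Q_t$. Their ratio is $\theta$ in every state of the detector. With $N_e=t_n-n$ empty gates, we obtain

$$\hat\theta=\frac1{N_e}\sum_{i=1}^nw_i,\qquad \hat s=\frac{\hat\theta}{p(1-p+\hat\theta)},\qquad \hat\eta=-\frac{\ln(1-\hat s)}{\mu}. \tag{9}$$

For the dark counts, call a gate *quiet* if it is preceded by at least $k$ empty gates. There are $N_q=\sum_{i\le n}\max(m_i-k,0)$ quiet gates. If $N_0$ of them are blank and give a detection, we take

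$$\hat P_d=\frac{N_0}{(1-p)N_q}. \tag{10}$$

This estimates $\bar P_d$, the mean of $1-Q_t$ over the quiet gates. If the traps empty within $k$ gates, $\bar P_d$ is the mean of $d_t$ over those gates, and it equals $P_d$ for a constant background. Otherwise it exceeds that mean by at most the fraction of quiet gates triggered by later releases.

We next derive the error bars. Let $X_1,X_2,\ldots$ be any sequence with $|X_j|\le1$, and let $x_j$ be the mean of $X_j$ given its past. For $0<\lambda<1$, put

$$\psi=-\ln(1-\lambda)-\lambda\le\frac{\lambda^2}{2(1-\lambda)}.$$

The function

$$\frac{\lambda x-\ln(1+\lambda x)}{x^2}=\lambda^2\int_0^1\frac{y\,dy}{1+\lambda xy}$$

decreases for $x\ge-1$ and equals $\psi$ at $x=-1$. Hence $e^{\lambda x-\psi x^2}\le1+\lambda x$, as in [17]. It follows that $\exp[\lambda(X_j-x_j)-\psi X_j^2]$ has conditional mean at most $(1+\lambda x_j)e^{-\lambda x_j}\le1$.

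The product of these factors is a nonnegative supermartingale starting at 1. By Ville's inequality, the probability that it ever reaches $1/\alpha$ is at most $\alpha$. We apply this to $X_j$ and $-X_j$, with $\lambda=2^{-\ell}$ and $\alpha=\delta/[2\ell(\ell+1)]$ for $\ell=1,2,\ldots$. Except with probability $\delta/2$ for each sign, we have for all $n$

$$\pm\sum_{j\le n}(X_j-x_j)\le b\Big(\sum_{j\le n}X_j^2\Big),\qquad b(V)=\min_{\ell\ge1}\left\{\frac{V}{2(2^\ell-1)}+2^\ell\ln\frac{2\ell(\ell+1)}{\delta}\right\}. \tag{11}$$

The function $b$ is increasing and concave, and it grows as $\sqrt{V\ln\ln V}$.

For the efficiency we use $X_t=(U_t-p)Y_t-\theta(1-Y_t)$, whose conditional mean is zero. For the dark counts we use the indicator of a detection in a blank quiet gate.

For the afterpulses, put $\xi_i=w_i(I_{i+1}-A_kI_i)$. This variable is determined by $\mathcal G_{i+1}$. By (7), the even-indexed and odd-indexed terms therefore form two martingale difference sequences. We apply (11) to each and combine the two bounds by concavity.

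**Thus, for a fixed $k$ and every background, with probability at least $1-4\delta$ the following hold simultaneously for all $n$:**

$$\Big|\sum_{i\le n}w_i-\theta N_e\Big|\le b\Big(\sum_{i\le n}w_i^2+\theta^2N_e\Big), \tag{12}$$

$$|S_+-A_kS_-|\le2\,b\Big(\tfrac12\sum_{i\le n}w_i^2(I_{i+1}-A_kI_i)^2\Big), \tag{13}$$

$$\big|N_0-(1-p)N_q\bar P_d\big|\le b(N_0). \tag{14}$$

Each inequality contains one unknown, and the values satisfying it form a confidence set. The sets can be inspected after every detection, and the acquisition can be stopped on the basis of what they show. To cover $K$ window lengths at once, replace $\delta$ by $\delta/K$.

## III. PROPOSED SETUP

The arrangement of [1] consists of an attenuated laser, the SPAD and a system that records detection gates. The present method adds an intensity modulator driven by random bits. Only the labels of gates with a detection are used, and they may be supplied after the acquisition. For each $k$, Eqs. (8)–(14) require a fixed number of running sums.

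A decoy-state transmitter with a vacuum setting already provides the modulation. All nonvacuum settings are labeled bright. If they have intensities $\mu_j$ and relative probabilities $\pi_j$, then $s=\sum_j\pi_j(1-e^{-\mu_j\eta})$. This is increasing in $\eta$ and can be inverted as in (9).

Finite extinction is also covered. Poissonian light common to bright and blank gates belongs to the background, and $\mu$ becomes the difference between the two levels. As in [1], $\mu$ must be calibrated to obtain $\eta$.

## IV. RESULTS AND DISCUSSIONS

We first show that the modulation cannot simply be omitted. Consider constant illumination and a constant background $P_d$. Put $\gamma=1-(1-s)(1-P_d)$ and $a=\Pr(D=\emptyset)$, with $0<a<1$. A gate with no pending trap trigger produces an avalanche with a nonempty set with probability $\gamma(1-a)$. It produces one with an empty set with probability $\gamma a$.

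Now take a second detector with no traps and with photon trigger probability

$$s'=\frac{\gamma a}{1-\gamma(1-a)}. \tag{15}$$

Generate its background independently of the light, as follows. A gate scheduled by an earlier background event is triggered and schedules further gates according to $D$. Any other gate is triggered with probability $\gamma(1-a)$ and schedules further gates according to $D$ conditioned on being nonempty.

An unscheduled gate then gives a detection with no later consequences with probability $[1-\gamma(1-a)]s'=\gamma a$. All transition probabilities agree, so the two detectors have *the same law for the entire detection record*. No histogram, correlation or likelihood analysis can distinguish them, although only one has afterpulses. This is an instance of a classical ambiguity between clustering and fluctuating rates [19]. Random labels resolve it through (7).

We next determine the statistical price of this robustness. Write $P=P_k$ and $c=\max(p,1-p)$, and define

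$$\nu=\mathrm E|D|,\qquad \beta=\frac1{ps}\limsup_{N\to\infty}\frac1N\sum_{t\le N}d_t,\qquad \sigma=\nu+\beta+kps. \tag{16}$$

Assume $\sigma<1$, which restricts only the time average of the background. Note that $P\le\nu\le\sigma$.

The first $n$ detections take at most $n/(ps)$ gates on average. Up to $o(n)$ terms, they include on average at most $\beta n$ background triggers, $\nu n$ trap triggers, and $kpsn$ photon triggers that end short intervals. The same bounds hold almost surely, by the strong laws for independent variables and bounded martingale differences. In particular, the number $N_s$ of short intervals among the first $n+1$ satisfies $\mathrm EN_s\le\sigma n+o(n)$.

By (4), $\mathrm E[w_iI_i\mid\mathcal G_{i-1}]$ is $1-p$ times the conditional probability that detection $i$ has only a photon trigger and ends a long interval. The preceding counts and the martingale strong law give

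$$\liminf_{n\to\infty}S_-/n\ge(1-p)(1-\sigma)\quad\text{almost surely}. \tag{17}$$

Since $\hat P_k-P=-\sum_i\xi_i/S_-$, the estimate is consistent. Its spread is governed by

$$\omega=\limsup_{n\to\infty}\frac1n\,\mathrm E\Big(\sum_{i\le n}\xi_i\Big)^2.$$

We have $|\xi_i|\le cP$ when both adjacent intervals are long, and $|\xi_i|\le c$ otherwise. Therefore

$$\sum_{i\le n}\xi_i^2\le c^2(nP^2+2N_s). \tag{18}$$

Splitting into even and odd terms gives $\omega\le2c^2(P^2+2\sigma)$.

A finer count gives the leading constant. By (7), $\xi_i$ and $\xi_j$ are uncorrelated when $|i-j|\ge2$. Hence $\mathrm E(\sum\xi_i)^2=\mathrm EW(\xi)$, where

$$W(\xi)=\sum_i\xi_i(\xi_{i-1}+\xi_i+\xi_{i+1}).$$

We omit boundary terms, which are bounded. Write $\xi_i=z_i+Pw_iI_i$, with $z_i=w_i(I_{i+1}-I_i)$. Since $\sum|z_i|\le2N_s$,

$$W(\xi)\le W(z)+12PN_s+3nP^2. \tag{19}$$

Each nonzero $z_i$ belongs to exactly one short interval. Call a short interval *isolated* if the two intervals on each side are long. It contributes 1 to $W(z)$ if its end labels differ, and 0 otherwise. Every other short interval contributes at most 6.

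Call detection $i$ *regular* if it has a photon trigger, or if $m_i=\min D_{t_{i-1}}\le k$. An irregular detection has one of three causes:

- A background trigger. These number at most $\beta$ per detection.
- A release other than an avalanche's first release within $k$ gates. These number $\nu-P$ per avalanche on average.
- Such a first release, overtaken by an intervening detection. This requires the avalanche's own set to meet $\{1,\ldots,k\}$ and, independently, another source to trigger that window. The latter event implies a short interval, so the expected number is at most $P\,\mathrm EN_s$.

The expected fraction of irregular detections is thus asymptotically at most $\rho=\beta+\nu-P+\sigma^2$.

Consider an isolated short interval with different end labels. If it starts at a blank gate, that detection is irregular, because it has no photon and ends a long interval. If it stops at a blank gate, that detection is either irregular or the first release of the preceding avalanche. A first release within $k$ gates falls on a blank gate with probability $(1-p)P$. A detection belongs to at most one isolated short interval, so these intervals contribute at most $(1-p)P+\rho$ per detection.

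Finally, condition on the history up to a detection, excluding that detection's own set $D_t$. The next interval is short and ends regularly with probability at most $P+kps\le\sigma$. Pairs of short intervals whose indices differ by one or two therefore number at most $2\sigma^2+4\rho$ per detection on average, since an irregular detection affects at most four pairs. Every non-isolated short interval belongs to such a pair. These intervals contribute at most $12(2\sigma^2+4\rho)$ per detection.

Adding the two contributions and using (19), we find

$$\omega\le(1-p)P+49(\beta+\nu-P)+88\sigma^2.$$

By (17) and Fatou's lemma, **every limiting distribution of $\sqrt n(\hat P_k-P)$ has second moment at most**

$$v=\frac{\min\big\{2c^2(P^2+2\sigma),\;(1-p)P+49(\beta+\nu-P)+88\sigma^2\big\}}{(1-p)^2(1-\sigma)^2}. \tag{20}$$

For comparison, imagine an observer who is told every photon and background trigger, and the sets of the first $n$ avalanches. This information determines the record under any prescribed illumination pattern. Vary $P$ while fixing the law of $D$ conditional on whether it meets $\{1,\ldots,k\}$. The likelihood then depends on $P$ only through $n$ Bernoulli trials. By the Cramér–Rao inequality, every unbiased estimate has variance at least

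$$P(1-P)/n. \tag{21}$$

In the low-noise limit $P\to0$, with $p$ fixed and $\beta+\nu-P+\sigma^2=o(P)$, Eq. (20) becomes $v=[1+o(1)]P/(1-p)$. The ratio to (21) is then at most $1/(1-p)$, which approaches unity for a sparse probe. Outside this limit the constants in (20) are conservative, and error bars should be taken from (13).

As an arithmetic illustration, take the hypothetical values $p=1/2$, $n=10^6$, $N_s=5\times10^4$, $S_-=4.75\times10^5$ and $P=3\,\%$. With $\delta=0.01$ and $\ell=5$, Eqs. (13) and (18) bound the error by 0.21 percentage points. Inequality (13) alone holds with 98 % confidence over the whole acquisition.

The derivation also tolerates fading and detector drift. Let $s$, which we keep bounded away from zero, and the law of $D$ depend on $t$. Write $\theta_t$ and $A_{k,t}$ for the corresponding parameters. The two sums in (6) become

$$\sum_{t>u}\theta_tA_{k,t}R(t+k)\qquad\text{and}\qquad\sum_{t>u}\theta_{t+k}R(t+k). \tag{22}$$

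Suppose $a_-\le A_{k,t}\theta_t/\theta_{t+k}\le a_+\le1/c$ for all $t$. Then $w_i(I_{i+1}-aI_i)$ has nonpositive conditional mean at $a=a_+$ and nonnegative conditional mean at $a=a_-$. The one-sided bounds (11) and the intermediate value theorem show that, with probability at least $1-2\delta$, at every $n$ some $a\in[a_-,a_+]$ satisfies (13) in place of $A_k$. Thus only the change in transmittance over $k$ gates matters, however deep the fading is over the whole run.

A hold-off of $h$ gates leaves (9) valid if only armed gates are counted. It breaks the symmetry behind (7), but an exact identity can be restored. After each empty armed gate, let the electronics impose a *sham* hold-off of the same length with a fixed probability $0<r<1$.

Index detections and shams together as events. Let $\chi_i$ indicate a sham, for which $w_i=0$. Let $I_{i+1}$ indicate that the next $k$ armed gates contain no event. At an armed gate, the weighted probability of a detection is $p(1-p)sQ_t$ and the probability of a sham is $r(1-ps)Q_t$. Both are followed by the same disarmed gates and the same pending triggers, apart from the new set $D_t$. Summing over $t$ gives

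$$\mathrm E[w_iI_{i+1}\mid\mathcal G_{i-1}]=\frac\theta r\,\Pr\big(D\cap\{h+1,\ldots,h+k\}=\emptyset\big)\,\mathrm E[\chi_iI_{i+1}\mid\mathcal G_{i-1}]. \tag{23}$$

The case $k=0$ determines $\theta/r$, and any other $k$ then determines the afterpulse probability after the hold-off. Error bars follow from (11) as before, after scaling the variables to $[-1,1]$.

Some assumptions remain. The probe must affect later gates only through recorded avalanches, which excludes charge persistence, unrecorded avalanches and modulator patterning. Trap saturation and history-dependent efficiency are outside the model. Long windows require a correspondingly low flux, as the term $kps$ in (16) shows. The background must be independent of the labels, so the results are not a security proof against an eavesdropper who reacts to the transmitted pulses.

## V. CONCLUSIONS

Labeling each detection with a randomly chosen source state replaces the histogram fit by three ratios of running sums. These separate efficiency from dark counts, and afterpulses from background fluctuations, which a record taken at constant illumination cannot do. The afterpulse identity is exact for any detrapping law and includes all previous avalanches. The error bars remain valid under continuous monitoring, and the low-noise variance is within a factor $1/(1-p)$ of the ideal limit. Experimental validation remains to be performed.
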